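\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\rr}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\airy}{\textup{Airy}_\beta}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Evolution of the edge eigenvalues of band minors: from the stochastic Airy operator to the Airy line ensemble}
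\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minors of a GUE matrix and the minors of its tridiagonal model both interlace, and they have the same eigenvalue distributions. At the edge, however, the first family converges to the rough curves of the Airy line ensemble, and the second to the differentiable eigenvalue curves of the stochastic Airy operator with a moving boundary. We find the edge limit for every bandwidth $r$ between these extremes, for $\beta=1,2,4$. For $1\ll r\ll n^{2/3}$ the eigenvalues move on the scale of $\sqrt r\,n^{1/3}$ minors, and the limit is differentiable with independent Gaussian derivatives. Rough curves appear at $r\asymp n^{2/3}$, where there is a one parameter family of limits, and for $r\gg n^{2/3}$ the limit is the Airy line ensemble. More generally, we classify the limits for all balanced adaptive Krylov procedures of growing width. Each is the restriction of a single random field on Hilbert space to a curve computed from the procedure.
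\end{abstract}

\section{Introduction}

Let $\F$ be the real, complex or quaternion numbers, of real dimension $\beta=1,2$ or $4$. A standard Gaussian in $\F$ has $\beta$ independent $\mathcal N(0,1/\beta)$ components. By a \emph{Gaussian matrix} we mean a self-adjoint matrix with independent entries, standard Gaussian above the diagonal and $\mathcal N(0,2/\beta)$ on it. Its eigenvalues have density proportional to
\begin{equation}\label{eq:hermite}
\prod_{1\le i<j\le n}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^ne^{-\frac\beta4\lambda_i^2}.
\end{equation}
For each $1\le r\le n$, a unitary conjugation that fixes the first $r$ coordinate vectors turns a Gaussian matrix into a self-adjoint band matrix $B=B_{n,r}$ with independent entries
\begin{equation}\label{eq:band}
B_{jl}\sim\begin{cases}
\mathcal N(0,2/\beta)& l=j,\\
\text{standard Gaussian}& j<l<j+r,\\
\chi_{\beta(n-r-j+1)}/\sqrt\beta& l=j+r,\\
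0& l>j+r.
\end{cases}
\end{equation}
This form is due to Bloemendal and Vir\'ag \cite{BV}. The case $r=1$ is the tridiagonal model of Trotter \cite{Trotter} and Dumitriu and Edelman \cite{DE}, and $r=n$ is the full matrix. Let $\lambda_1(n,k)\ge\lambda_2(n,k)\ge\cdots$ be the eigenvalues left after deleting the first $k$ rows and columns, and put
\begin{equation}\label{eq:scaled}
\Lambda_i(n,k)=n^{1/6}\big(2\sqrt{n-k}-\lambda_i(n,k)\big),\qquad \Lambda(n,k)=(\Lambda_i(n,k))_{i\ge1}.
\end{equation}
Whatever the value of $r$, level $k$ has the law \eqref{eq:hermite} with $n-k$ points, and consecutive levels interlace.

For fixed $r$ the edge of $B_{n,r}$ is described by the stochastic Airy operator with $r$ channels,
\[
\mathcal H_{\beta,r}=-\frac{d^2}{dx^2}+rx+\sqrt2\,\mathbf b'(x),
\]
where $\mathbf b$ is a matrix Brownian motion and $\mathbf b(1)$ is an $r\times r$ Gaussian matrix. Write $\Lambda^{(r)}_1(x)\le\Lambda^{(r)}_2(x)\le\cdots$ for its eigenvalues on $L^2([x,\infty),\F^r)$ with Dirichlet boundary condition.

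\begin{theorem}[\cite{RRV} for $r=1$, \cite{BV} in general]\label{thm:BV}
Almost surely, the quadratic form of $\mathcal H_{\beta,r}$ on $[0,\infty)$ is closed and bounded below on the completion of $C_c^\infty((0,\infty),\F^r)$ in the norm $(\int|f'|^2+(1+x)|f|^2)^{1/2}$, and its resolvent is compact. The law of $\Lambda^{(r)}(0)$ is the limit law of $\Lambda(n,0)$, called the $\airy$ point process.
\end{theorem}

Gonzalez and Holcomb \cite{GH} proved that for $r=1$ the process $\Lambda(n,\lfloor tn^{1/3}\rfloor)$ converges to $\Lambda^{(1)}(t)-t$, and that the curves $\Lambda_i^{(1)}$ are differentiable with independent Gamma derivatives. For $r=n$ the picture is different. It takes $n^{2/3}$ deletions to move the edge, and the limit is the locally Brownian Airy line ensemble \cite{FN,Sodin,GXZ}. They drew attention to the fact that two interlacing families with the same marginals can have such different limits. We explain this and determine what lies in between.

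Our limits are described by the following object. Let $\mathfrak H$ be a real separable infinite dimensional Hilbert space. Let $H_n(h)$, $h\in\mathfrak H$, be $n\times n$ Gaussian matrices whose real coordinates are independent Gaussian processes with correlation
\begin{equation}\label{eq:corr}
\exp\big(-\tfrac12n^{-1/3}\|h-h'\|^2\big).
\end{equation}

\begin{proposition}\label{prop:field}
The ordered eigenvalues of $n^{1/6}(2\sqrt n-H_n(h))$ converge in finite dimensional distributions to a field $\A(h)=(\A_1(h)\le\A_2(h)\le\cdots)$. The law of $(\A(h_1),\dots,\A(h_p))$ is a continuous function of the distances $\|h_\alpha-h_{\alpha'}\|$.
\end{proposition}

We call $\A$ the Airy field. Along the curve $t\mapsto\mathbf 1_{[0,t]}$ in $L^2(\rr)$, the matrices $H_n$ form a stationary Ornstein--Uhlenbeck process. Hence $-\A(\mathbf 1_{[0,2t]})$ is the stationary $\airy$ line ensemble.

Below, convergence of processes is in law, jointly for finitely many curves and uniformly on compact time intervals. All limits have continuous paths.

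\begin{theorem}\label{thm:band}
Let $\beta\in\{1,2,4\}$ and let $\Lambda(n,k)$ come from $B_{n,r}$ with $r=r_n$.
\begin{enumerate}[(i)]
\item If $r$ is fixed, then $\Lambda(n,\lfloor t\sqrt r\,n^{1/3}\rfloor)\Rightarrow\Lambda^{(r)}(t/\sqrt r)-t\sqrt r$.
\item If $r\to\infty$ and $r/n^{2/3}\to0$, then $\Lambda(n,\lfloor t\sqrt r\,n^{1/3}\rfloor)\Rightarrow\A(te)$, where $e$ is a unit vector.
\item If $r/n^{2/3}\to c\in(0,\infty)$, then $\Lambda(n,\lfloor tn^{2/3}\rfloor)\Rightarrow\A(h_c(t))$, where $h_c(t)\in L^2[0,c)$ is the function $x\mapsto\#\{j\in\mathbb Z_{\ge0}:x+jc\le t\}$.
\item If $r/n^{2/3}\to\infty$, then $\Lambda(n,\lfloor tn^{2/3}\rfloor)\Rightarrow\A(\mathbf 1_{[0,t]})$.
\end{enumerate}
\end{theorem}

The main content is in (ii) and (iii), and in (ii) the bandwidth may diverge arbitrarily slowly. If $\psi$ is the piecewise linear function that agrees with $x^2$ on the integers, then
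\[
\|h_c(t)-h_c(s)\|^2=c\,\psi(|t-s|/c).
\]
So the limit in (iii) is stationary, and on each time interval of length $c$ it has the law of the rough limit in (iv). Below the critical bandwidth the curves are differentiable.

\begin{theorem}\label{thm:deriv}
The process $\A(te)$ is stationary. Almost surely its curves are continuously differentiable and never meet. For each fixed $t$ the derivatives $\frac d{dt}\A_i(te)$ are i.i.d.\ $\mathcal N(0,2/\beta)$ and independent of $\A(te)$. Moreover $\|\A_i(h)-\A_i(h')\|_{L^q}\le C_q\|h-h'\|$ for all $h,h'$ and $q<\infty$.
\end{theorem}

\begin{corollary}
As $r\to\infty$, the moving boundary process $\Lambda^{(r)}(t/\sqrt r)-t\sqrt r$ converges to $\A(te)$. The pair $(-\A(se),-\A(te))$ has the law of the $\airy$ line ensemble at times $0$ and $(t-s)^2/2$. For $\beta=2$ it is therefore determinantal, with the extended Airy kernel of \cite{PS}.
\end{corollary}

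\begin{proof}
Choose $n(r)\ge r^2$ so large that the two laws in Theorem \ref{thm:band}(i) are within $1/r$ of each other, and apply (ii) along this sequence. The second claim holds because $\|te-se\|=\|\mathbf 1_{[0,(t-s)^2]}\|$.
\end{proof}

Theorem \ref{thm:band} comes from a result about adaptive ways of deleting directions. Start with a Gaussian matrix $H$ and the first $r$ coordinate vectors. At each step choose a linear combination $v$ of the vectors known so far, compute $Hv$, and delete the direction $v$.

To make this precise, let $V_0=\{0\}$ and let $P_0$ be the $n\times r$ matrix of the first $r$ coordinate vectors. Let $\cF_k$ be generated by $Hv_1,\dots,Hv_k$ and by auxiliary randomness independent of $H$. At step $k\le n-r$ choose \emph{any} $\cF_{k-1}$-measurable unit vector $u_k\in\F^r$, and set
\begin{equation}\label{eq:scheme}
v_k=P_{k-1}u_k,\qquad V_k=\operatorname{span}(v_1,\dots,v_k),\qquad P_k=P_{k-1}+(w_k-v_k)u_k^*.
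\end{equation}
Here $b_kw_k$, with $b_k>0$ and $|w_k|=1$, is the component of $Hv_k$ orthogonal to $V_{k-1}\oplus\ran P_{k-1}$. Thus the columns of $P_k$ are an orthonormal basis for the known directions that have not been deleted. We call this a \emph{Krylov scheme of width $r$}. Its $k$th minor $H_k$ is the compression of $H$ to $V_k^\perp$, and we define $\Lambda(n,k)$ from $H_k$ by \eqref{eq:scaled}. These minors again interlace and have the laws \eqref{eq:hermite}. Letting $u_k$ cycle through the coordinate vectors gives the band Lanczos algorithm \cite{Ruhe} and the minors of $B_{n,r}$.

\begin{theorem}\label{thm:main}
Fix $T,A>0$ and consider Krylov schemes of width $r=r_n\to\infty$. For $s,t\in[0,T]$ put
\[
k_n(t)=\lfloor t\sqrt r\,n^{1/3}\rfloor,\qquad h_n(t)=n^{-1/3}\sum_{k\le k_n(t)}u_ku_k^*,\qquad d_n(s,t)=\|h_n(t)-h_n(s)\|_\HS.
\]
Suppose that almost surely the operator norm satisfies
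\begin{equation}\label{eq:balance}
\|h_n(T)\|\le A/\sqrt r.
\end{equation}
Then the pairs $\big(d_n,\Lambda(n,k_n(\cdot))\big)$ are tight. In any subsequential limit $(d,\Lambda)$ we have $d(s,t)=\|h(t)-h(s)\|$ for a curve $h$ in $\mathfrak H$, with
\[
|t-s|\le d(s,t)\le\sqrt{A|t-s|}.
\]
Conditionally on $d$, the process $\Lambda(t)$ has the law of $\A(h(t))$.
\end{theorem}

The average eigenvalue of $h_n(T)$ is about $T/\sqrt r$. So \eqref{eq:balance} says that the scheme is \emph{balanced}: no direction of $\F^r$ is used more than a constant times the average. Many curves occur.

\begin{corollary}\label{cor:all}
Let $h:[0,1]\to L^2(\rr)$ be continuous, with $h(t)\ge h(s)$ a.e.\ whenever $t\ge s$. There are Krylov schemes and nondecreasing functions $k_n'$ such that $\Lambda(n,k_n'(t))\Rightarrow\A(h(t))$. In particular, for each $\alpha\in[\frac12,1]$ there is a stationary limit whose curves are H\"older continuous of every order below $\alpha$ and of no order above $\alpha$.
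\end{corollary}

\begin{remark}
The mechanism is as follows. Near the boundary an edge eigenvector is almost linear, as shown in \cite{GH} for $r=1$. Using the same $u_k$ a total of $m$ times therefore repeats \emph{the same} rank one perturbation $m$ times, while orthogonal choices give independent perturbations. The total variance is a sum of squared counts, which is $d_n^2$. For example, restart the Lanczos algorithm every $m=o(n^{1/3})$ steps, so that $r=\lceil n^{2/3}/m^2\rceil$ and $u_k$ is coordinate vector number $\lceil k/m\rceil$. Then $d_n(s,t)^2\to|t-s|$ on $[0,1]$, and the limit is the Airy line ensemble.

Unlike \cite{GH}, we are restricted to $\beta=1,2,4$, where the band form is available. We also do not treat schemes that violate \eqref{eq:balance}.
\end{remark}

To our knowledge, earlier work on the edge of these minor processes concerns only the two extreme bandwidths. For $r=1$, besides \cite{GH}, Gorin and Shkolnikov \cite{GS} obtained joint limits for submatrices of the tridiagonal model. For ordinary minors the limit was found by Forrester and Nagao \cite{FN} when $\beta=2$, by Sodin \cite{Sodin} for Wigner matrices, and by Gorin, Xu and Zhang \cite{GXZ} for all $\beta$. See also \cite{BCEHK} for decorrelation, and \cite{HZ,HXX} for universality of the line ensemble. Sodin's limit in two parameters is a precursor of the field $\A$. The process $\A(te)$ is an edge version of the level dynamics of Pechukas \cite{Pechukas} and Yukawa \cite{Yukawa}. Our main tool, a sequence of Schur complements over dyadic energy scales, is in the spirit of Bach, Fr\"ohlich and Sigal \cite{BFS}.

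In Section \ref{sec:compare} we prove a comparison estimate for perturbations of a diagonal matrix and construct $\A$. Section \ref{sec:reduce} reduces a Krylov minor to such a perturbation. Section \ref{sec:conv} proves the convergence statements, and Section \ref{sec:deriv} proves Theorem \ref{thm:deriv}.

\section{On the eigenvalues of a perturbed diagonal matrix}\label{sec:compare}

Constants may depend on $\beta$, $A$, $T$ and on the number of curves and times considered, but never on the size of a matrix. An event has \emph{$J$-high probability} if it fails with probability at most $C_qJ^{-q}$ for every $q$. In proving this we may assume that $J$ is large. We write $\tr$ for the real part of the trace, and quaternion scalars act on the right.

For a self-adjoint $M$ with eigenvalues $\kappa_1(M)\le\kappa_2(M)\le\cdots$ we record the gaps through
\[
\phi_i(M)=\frac1{1+\kappa_i(M)-\kappa_1(M)}.
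\]
This is unchanged by adding a scalar to $M$, and it changes by $O(|\theta-1|)$ when $M$ is multiplied by $\theta$ close to $1$. With $x_l=1/\kappa_l$ we have $\phi_i=x_ix_1/(x_1-x_i(1-x_1))$. The denominator is at least $x_1^2$ when $0\le x_i\le x_1\le1$. So if $\kappa_1(M),\kappa_1(M')\in[1,3]$, then
\begin{equation}\label{eq:lip}
|\phi_i(M)-\phi_i(M')|\le C\max_{l\in\{1,i\}}\big|\kappa_l(M)^{-1}-\kappa_l(M')^{-1}\big|.
\end{equation}

We start with three standard estimates. It matters that the first is uniform in $N$.

\begin{lemma}\label{lem:rigid}
Let $a_1\le\dots\le a_N$ be the eigenvalues of $N^{1/6}(2\sqrt N-H)$ for a Gaussian matrix $H$ of large size $N$. Put $\gamma_j=(3\pi j/2)^{2/3}$.
\begin{enumerate}[(a)]
\item We have $\|a_1\|_{L^q}\le C_q$. For $1\le y\le\sqrt N$ we have $|\sum_j(a_j-\ii y)^{-1}-N^{1/3}|\le C\sqrt y+Z_y$ with $\|Z_y\|_{L^q}\le C_q$.
\item For $j\le N$, with $j$-high probability $a_j\ge2j^{2/3}$.
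\item For $j\le N^{1/5}$, with $j$-high probability $|a_j-\gamma_j|\le j^{-1/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moments of $a_1$ are bounded by \cite{LR}. Let $\rho(dx)=\frac1\pi\sqrt{x(1-xN^{-2/3}/4)}\,dx$ on $[0,4N^{2/3}]$. In these coordinates the local law of Bourgade, Mody and Pain \cite[Theorem 1.1 and Remark 1.3]{BMP} states that
\begin{equation}\label{eq:local}
\Big\|\sum_j\frac1{a_j-w}-\int\frac{\rho(dx)}{x-w}\Big\|_{L^q}\le\frac{C_q}{|\im w|},\qquad 0\le\re w\le4N^{2/3},\quad 0<|\im w|\le cN^{2/3}.
\end{equation}
The integral equals $N^{1/3}+O(\sqrt{|w|})$, which gives (a).

Suppose $f$ is supported in a subinterval of $[0,4N^{2/3}]$ of length $\ell$, with $|f^{(p)}|\le C\ell^{-p}$ for $p\le2$. It has an almost analytic extension supported in $|\im w|\le c\ell/4$ whose $\bar\partial$ derivative is $O(|\im w|\ell^{-2})$. The Helffer--Sj\"ostrand formula and \eqref{eq:local} give $\|\sum f(a_j)-\int f\,d\rho\|_{L^q}\le C_q$.

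For $2\le x\le2N^{2/3}$, the indicator of $[1,x]$ lies between two sums of $O(\log x)$ such functions whose $\rho$-integrals differ by $O(1)$. Also $\#\{a_j\le1\}\le(2+a_1^2)\sum_j(1+a_j^2)^{-1}$ has bounded moments by (a). Therefore
\[
\big\|\#\{j:a_j\le x\}-\rho[0,x]\big\|_{L^q}\le C_q\log x.
\]
Now $\rho[0,2j^{2/3}]\le0.61j$. For $j\le N^{1/5}$ we have $\rho[0,\gamma_j]=j+O(1)$, and moving the endpoint by $j^{-1/6}$ changes this by an amount of order $j^{1/6}$. Markov's inequality gives (b) and (c).
\end{proof}

By (a) and (b), with $J$-high probability
\begin{equation}\label{eq:growth}
a_j-a_1\ge j^{2/3}\qquad\text{for all indices } j\ge J^{1/5}.
\end{equation}

\begin{lemma}\label{lem:schur}
Suppose $M=\left(\begin{smallmatrix}M_0&F^*\\F&P\end{smallmatrix}\right)\ge1$, and let $S=M_0-F^*P^{-1}F$. Then $S\ge1$, and for $i$ up to the size of $S$,
\[
0\le\kappa_i(M)^{-1}-\kappa_i(S)^{-1}\le\|P^{-1}\|+\|P^{-1}F\|^2.
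\]
\end{lemma}

\begin{proof}
The matrix $S^{-1}$ is a corner of $M^{-1}$, which gives $S\ge1$ and the lower bound. For the upper bound use $M^{-1}=(0\oplus P^{-1})+ZS^{-1}Z^*$, where $Z=\binom{I}{-P^{-1}F}$ has $\|Z\|^2=1+\|P^{-1}F\|^2$.
\end{proof}

Let $X$ be a matrix of independent standard Gaussians, and let $X_j$ consist of its first $j$ columns. For self-adjoint $D$ define
\[
\nn Dj=\|D\|_\HS+\sqrt j\,\|D\|,\qquad W_j(D)=X_j^*DX_j-(\tr D)I.
\]

\begin{lemma}\label{lem:gauss}
For deterministic $D$, with probability at least $1-4e^{-j}$,
\[
\|W_j(D)\|\le C\sqrt j\,\nn Dj\qquad\text{and}\qquad\|DX_j\|\le C\nn Dj.
\]
\end{lemma}

\begin{proof}
For a unit vector $v$, the vector $X_jv$ is standard Gaussian. Bernstein's inequality gives $|v^*W_j(D)v|\le C(\sqrt s\|D\|_\HS+s\|D\|)$ with probability at least $1-2e^{-s}$. Take $s=Cj$ and a union bound over a $\frac14$-net of $9^{\beta j}$ points. The second bound follows from the first one applied to $D^2$.
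\end{proof}

Given $a_1\le a_2\le\cdots$, put
\[
M_j(D)=\diag(a_1,\dots,a_j)-X_j^*DX_j.
\]
The perturbation is large, and even after removing $\tr D$ it shifts the low eigenvalues by an amount that diverges with $j$. The next proposition shows that the gaps are nevertheless stable.

\begin{proposition}\label{prop:compare}
Let the $a_j$ be deterministic and satisfy \eqref{eq:growth}, and let $J\le J_1,J_2\le2J$. Let $D,D'$ be deterministic with $\nn DJ,\nn{D'}J\le A$ and $\nn{D-D'}J\le AJ^{-1/6}$. Then with $J$-high probability
\[
|\phi_i(M_{J_1}(D))-\phi_i(M_{J_2}(D'))|\le CJ^{-1/15}\qquad\text{for all } i\le J^{1/5}.
\]
\end{proposition}

\begin{proof}
Put $L=\lceil J^{1/5}\rceil$. The \emph{scales} are $J$ and the numbers $L,2L,4L,\dots$ below $J$. For a scale $j<J$ let $j^+=\min(2j,J)$, and let $J^+=J_1$.

Fix an integer $z$ and start from $D_{J_1}=D$. Given $D_{j^+}$, let $Y$ consist of columns $j+1,\dots,j^+$ of $X$, and let $P$ be the corresponding diagonal block of $M_{j^+}(D_{j^+})-z$. Define
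\begin{equation}\label{eq:rg}
D_j=D_{j^+}+E_j,\qquad E_j=D_{j^+}YP^{-1}Y^*D_{j^+},
\end{equation}
with $E_j=0$ if $P$ is empty or not positive definite. When $P>0$, the Schur complement of $P$ in $M_{j^+}(D_{j^+})-z$ is
\[
S_j=M_j(D_j)-z=\diag(a_1,\dots,a_j)-\zeta_j-W_j(D_j),\qquad\zeta_j=z+\tr D_j.
\]
Define primed quantities in the same way from $D'$, $J_2$ and an integer $z'$.

The matrices $D_j,D_j'$ are independent of $X_j$. So with $J$-high probability the bounds of Lemma \ref{lem:gauss} hold for $D_j$, $D_j'$ and $D_j-D_j'$ at every scale $j$, simultaneously for all integers $z,z'$ with $|z+\tr D-a_1|\le J$ and $|z'+\tr D'-a_1|\le J$. They also hold for $D$ at $J_1$ and $D'$ at $J_2$. The rest of the proof is deterministic. Since $\kappa_1(M_{J_1}(D))=a_1-\tr D+O(\sqrt J)$, and likewise for $D'$, we may choose $z,z'$ in these ranges so that
\[
\kappa_1(M_{J_1}(D))-z\in[1,2),\qquad\kappa_1(M_{J_2}(D'))-z'\in[1,2).
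\]
Then all the $S_j$, $S_j'$, $P$ and $P'$ are at least $1$.

\medskip\noindent\emph{Bounds at each scale.} We show by downward induction that $\nn{D_j}j\le3A$. To begin with, $\nn D{J_1}\le2A$. If the claim holds at $j^+$, then $\|W_{j^+}(D_{j^+})\|\le C\sqrt j$. The first diagonal entry of $S_{j^+}$ is positive, so $\zeta_{j^+}\le a_1+C\sqrt j$. By \eqref{eq:growth},
\[
P\ge a_j-a_1-C\sqrt j\ge\tfrac12j^{2/3}.
\]
Since $\|D_{j^+}Y\|\le C$, the matrix $E_j$ has norm at most $Cj^{-2/3}$. Its rank is at most $j$, so $\nn{E_j}j\le Cj^{-1/6}$. These bounds sum over the scales to at most $CL^{-1/6}\le A$, which closes the induction.

The off-diagonal block of $S_{j^+}$ has norm at most $C\sqrt j$, so the error in Lemma \ref{lem:schur} at scale $j$ is at most $Cj^{-1/3}$. Summing these errors and using \eqref{eq:lip}, we get $\kappa_1(S_L)\in[1,3]$ and
\begin{equation}\label{eq:down}
|\phi_i(M_{J_1}(D))-\phi_i(S_L)|\le CL^{-1/3},\qquad i\le L.
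\end{equation}
The same holds for the primed quantities.

\medskip\noindent\emph{Stability.} Let $\eps_j=\nn{D_j-D_j'}j$ and $\delta_j=|\zeta_j-\zeta_j'|$, and let $\eps$ be the maximum of $\eps_j$ over the scales. The bounds on $E_J$ and $E_J'$ give $\eps_J\le CJ^{-1/6}$. For $j<J$ we have $\|(D_{j^+}-D_{j^+}')Y\|\le C\eps$ and $\|P-P'\|\le\delta_{j^+}+C\sqrt j\,\eps$. So \eqref{eq:rg} gives
\[
\|E_j-E_j'\|\le C\big(j^{-2/3}\eps+j^{-4/3}\delta_{j^+}\big).
\]
This difference has rank at most $2j$, and therefore
\[
\eps_j\le\eps_{j^+}+C\big(j^{-1/6}\eps+j^{-5/6}\delta_{j^+}\big),\qquad
\delta_{j^+}\le\delta_j+C\big(j^{1/3}\eps+j^{-1/3}\delta_{j^+}\big).
\]
Iterating the second inequality upward from $L$ gives $\delta_j\le C(\delta_L+j^{1/3}\eps)$. Substituting this in the first and summing downward from $J$ gives $\eps\le\eps_J+CL^{-1/6}\eps+CL^{-5/6}\delta_L$. We absorb the middle term and obtain
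\begin{equation}\label{eq:stab}
\|W_L(D_L-D_L')\|\le C\sqrt L\,\eps\le CJ^{-1/15}(1+\delta_L).
\end{equation}
Now $S_L'-S_L=(\zeta_L-\zeta_L')+W_L(D_L-D_L')$, and both matrices have lowest eigenvalue in $[1,3]$. Hence $\delta_L\le2+CJ^{-1/15}(1+\delta_L)$, so $\delta_L\le3$. By \eqref{eq:stab}, the gaps of $S_L$ and $S_L'$ differ by at most $CJ^{-1/15}$. Together with \eqref{eq:down} this proves the proposition.
\end{proof}

\begin{corollary}\label{cor:trunc}
Assume \eqref{eq:growth}, and let $J'\ge J$ and $\nn D{J'}\le A$. With $J$-high probability,
\[
|\phi_i(M_{J'}(D))-\phi_i(M_J(D))|\le CJ^{-1/15}\qquad\text{for all } i\le J^{1/5}.
\]
The same holds for the corners of sizes $J'$ and $J$ of $\diag(a)-\sigma W$, where $W$ is a Gaussian matrix and $0\le\sigma\le A$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:compare} along $J,2J,4J,\dots,J'$, and sum the errors and the failure probabilities. For the last claim take $D=\sigma d^{-1/2}I_d$ and let $d\to\infty$. Then $W_{J'}(D)\Rightarrow\sigma W$, and the inequalities define a closed event.
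\end{proof}

The gaps determine the positions, because high eigenvalues are rigid. For a $J\times J$ matrix $M$ put
\[
\Psi_i(M)=\kappa_i(M)-\kappa_\ell(M)+\gamma_\ell,\qquad i\le\ell=\lceil J^{1/30}\rceil.
\]
This function is $2$-Lipschitz in the operator norm and unchanged by adding a scalar to $M$.

\begin{lemma}\label{lem:position}
Let $\widehat M=N^{1/6}(2\sqrt N-H)$ for a Gaussian matrix $H$ of size $N\ge J$, and let $M$ be a random self-adjoint $J\times J$ matrix. Suppose that with $J$-high probability $|\phi_i(\widehat M)-\phi_i(M)|\le CJ^{-1/15}$ for all $i\le\ell$. Then with $J$-high probability $|\kappa_i(\widehat M)-\Psi_i(M)|\le CJ^{-1/180}$ for all $i\le\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigid} we may assume $|\kappa_1(\widehat M)|\le\ell^{2/3}$ and $|\kappa_\ell(\widehat M)-\gamma_\ell|\le\ell^{-1/6}$. Then $\phi_i(\widehat M)\ge c\ell^{-2/3}$ for $i\le\ell$. Since $J^{-1/15}\le C\ell^{-2}$, the gaps $\kappa_i-\kappa_1$ of the two matrices differ by at most $C\ell^{-2/3}$. The total error is at most $C\ell^{-1/6}$.
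\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
By \eqref{eq:corr},
\[
H_n(h)=e^{-n^{-1/3}\|h\|^2/2}\big(H_n(0)+n^{-1/6}W^{(n)}(h)\big).
\]
Here $W^{(n)}$ is independent of $H_n(0)$, its law is invariant under simultaneous conjugation, and its covariance is that of a Gaussian matrix times
\[
n^{1/3}\big(e^{n^{-1/3}\langle h,h'\rangle}-1\big)\longrightarrow\langle h,h'\rangle.
\]
Let $a_j$ be the eigenvalues of $n^{1/6}(2\sqrt n-H_n(0))$, and pass to an eigenbasis. Up to a scalar shift and a factor $1+O(n^{-1/3})$, the matrix $n^{1/6}(2\sqrt n-H_n(h))$ becomes $\diag(a)-W^{(n)}(h)$. By Corollary \ref{cor:trunc} and Lemma \ref{lem:position}, with $J$-high probability its $i$th eigenvalue is within $CJ^{-1/180}$ of $\Psi_i$ of the $J\times J$ corner of $\diag(a)-W^{(n)}(h)$.

Fix a finite number of curves, and vectors $h_1,\dots,h_p$ with Gram matrix $\Gamma$. Let $\mu_J(\Gamma)$ be the joint law of the variables
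\[
\Psi_i\big(\diag(a_1,\dots,a_J)-W_\alpha\big),\qquad\alpha\le p,
\]
where now $a$ is the $\airy$ point process and the $W_\alpha$ are independent of $a$ and jointly Gaussian, with covariance $\Gamma_{\alpha\alpha'}$ times that of a $J\times J$ Gaussian matrix. For large $n$, the joint law of our eigenvalues is within $CJ^{-1/180}$ of $\mu_J(\Gamma)$ in the Prokhorov metric. These laws therefore form a Cauchy sequence, and the limit $\mu(\Gamma)$ satisfies
\begin{equation}\label{eq:mu}
\operatorname{dist}\big(\mu(\Gamma),\mu_J(\Gamma)\big)\le CJ^{-1/180}
\end{equation}
uniformly for bounded $\Gamma$. Each $\mu_J$ is continuous in $\Gamma$, so $\mu$ is too. It depends only on the distances because this is true for each $n$.
\end{proof}

\section{The reduction of a Krylov minor}\label{sec:reduce}

We now work under the hypotheses of Theorem \ref{thm:main}. Put
\[
K=k_n(T),\qquad m=2An^{1/3}/\sqrt r,\qquad N=n-K-r.
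\]
Condition \eqref{eq:balance} implies $m\ge2$ and $I+\sum_{l\le K}u_lu_l^*\le m$. Hence
\begin{equation}\label{eq:sizes}
K+r\le rm\le rm^2\le Cn^{2/3},\qquad rm^3/n\le Cr^{-1/2}.
\end{equation}
The first lemma is the usual argument behind \eqref{eq:band}. Adaptive versions of it are used in query complexity; see for example \cite{BHSW}.

\begin{lemma}\label{lem:inv}
Given $\cF_k$, the minor $H_k$ is a Gaussian matrix on $V_k^\perp$. Given $\cF_{k-1}$, the vector $P_{k-1}^*Hv_k$ is centered Gaussian with covariance at most $2I$, and $b_k\sim\chi_{\beta(n-r-k+1)}/\sqrt\beta$.
\end{lemma}

\begin{proof}
Use induction on $k$. The vector $v_k$ and the component of $Hv_k$ in $V_{k-1}$ are $\cF_{k-1}$-measurable. So the new information at step $k$ is $H_{k-1}v_k$. In an $\cF_{k-1}$-measurable orthonormal basis that starts with $v_k$, this is the first column of a Gaussian matrix. It is independent of the remaining block $H_k$.
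\end{proof}

Let $\cS=V_K\oplus\ran P_K$. For $x\in\cS$ put
\[
p_l=P_l^*x,\qquad s_l=v_l^*x=u_l^*p_{l-1},\qquad\xi_l=(w_l-v_l)^*x.
\]
By \eqref{eq:scheme},
\begin{equation}\label{eq:walk}
p_l=p_{l-1}+u_l\xi_l,\qquad|p_l|^2=|p_{l-1}|^2+2\re(\bar\xi_ls_l)+|\xi_l|^2,\qquad|x|^2=\sum_{l\le K}|s_l|^2+|p_K|^2.
\end{equation}
So $\eta=(p_0,\xi_1,\dots,\xi_K)$ determines $x$, and it is a linear coordinate system on $\cS$. It plays the role of the derivative of $x$. We have $p_l=U_l\eta$, where $U_l=[I,u_1,\dots,u_l,0,\dots,0]$ satisfies $\|U_l\|^2\le m$.

\begin{lemma}\label{lem:form}
For all $x\in\cS$ we have $|x|^2\le Cm^2(\log r)^2|\eta|^2$. With $r$-high probability, for all $x\in\cS$,
\begin{equation}\label{eq:form}
\Big|\,2|x|^2-N^{-1/2}x^*Hx-|p_K|^2-|\eta|^2\Big|\le r^{-1/6}|\eta|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $s_l=u_l^*p_0+\sum_{j<l}u_l^*u_j\xi_j$, with $\sum_l|u_l^*p_0|^2\le m|p_0|^2$. The Gram matrix $(u_l^*u_j)$ has norm at most $m$. To bound its strictly lower triangular part, bisect the index interval $\lceil\log_2r\rceil$ times. Each round removes submatrices with disjoint rows and disjoint columns, which together have norm at most $m$. What remains is block diagonal, with blocks of size at most $m+1$ and entries bounded by $1$. So the triangular part has norm at most $Cm\log r$, and the first claim follows from \eqref{eq:walk}.

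Put $g_l=(I-\frac12u_lu_l^*)P_{l-1}^*Hv_l$ and $G=P_K^*HP_K$. Removing the components of $x$ along $v_1,\dots,v_K$ one at a time gives
\begin{equation}\label{eq:peel}
x^*Hx=\sum_{l\le K}2\re\big[(p_{l-1}^*g_l+b_l\,x^*w_l)s_l\big]+p_K^*Gp_K,\qquad w_l^*x=u_l^*p_l=s_l+\xi_l.
\end{equation}
If we replace $g_l$ and $G$ by $0$ and $b_l$ by $\sqrt N$, then by \eqref{eq:walk} the quantity $2|x|^2-N^{-1/2}x^*Hx-|p_K|^2$ becomes
\[
|p_K|^2-2\sum_l\re(\bar\xi_ls_l)=|\eta|^2.
\]
It remains to bound three errors.

First, $|N^{-1/2}Eb_l-1|\le Crm/n$, and both $(v_l)$ and $(w_l)$ are orthonormal families. So replacing $Eb_l$ by $\sqrt N$ costs at most $C(rm/n)|x|^2\le Cr^{-1/2}(\log r)^2|\eta|^2$.

Second, $G$ is an $r\times r$ Gaussian matrix, so $\|G\|\le C\sqrt r$ with $r$-high probability. Its contribution is then at most $Cm\sqrt{r/n}\,|\eta|^2\le Cr^{-1/4}|\eta|^2$.

The third error is $\eta^*(\sum_l\Delta_l)\eta$, where
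\[
\Delta_l=N^{-1/2}(y_l\sigma_l^*+\sigma_ly_l^*),\qquad\sigma_l=U_{l-1}^*u_l,\qquad y_l=U_{l-1}^*g_l+(b_l-Eb_l)U_l^*u_l.
\]
Write $E_{l-1}$ for expectation given $\cF_{l-1}$. Since $U_l$ is $\cF_{l-1}$-measurable, Lemma \ref{lem:inv} shows that the $\Delta_l$ are martingale differences, and that
\[
|\sigma_l|^2\le m,\qquad E_{l-1}y_ly_l^*\le Cm,\qquad E_{l-1}|y_l|^q\le C_q(rm)^{q/2}.
\]
As $s_l=\sigma_l^*\eta$, the first claim gives $\sum_l\sigma_l\sigma_l^*\le Cm^2(\log r)^2$. Also $N\Delta_l^2\le2|\sigma_l|^2y_ly_l^*+2|y_l|^2\sigma_l\sigma_l^*$. Put $\Sigma=\sum_lE_{l-1}\Delta_l^2$. By \eqref{eq:sizes}, for even $q\ge4$,
\[
\|\Sigma\|\le Cr^{-1/2}(\log r)^2,\qquad\tr\Sigma\le C\sqrt r,\qquad\sum_lE\tr\Delta_l^q\le C_qn^{2/3-q/6}\le C_qr^{1-q/4}.
\]
The noncommutative Burkholder inequality of Junge and Xu \cite{JX} states that, for self-adjoint martingale differences of any dimension,
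\[
E\tr\Big(\sum_l\Delta_l\Big)^q\le C_q\Big(E\tr\Sigma^{q/2}+\sum_lE\tr\Delta_l^q\Big).
\]
For quaternions we apply it to the complex representation. The right side is at most $C_qr^{1-q/4}(\log r)^q$. Hence $\|\sum_l\Delta_l\|\le r^{-1/5}$ with $r$-high probability, and \eqref{eq:form} follows.
\end{proof}

Since $HV_K\subset\cS$, the space $\cS$ is coupled to $\cS^\perp$ only through $\ran P_K$. By Lemma \ref{lem:inv}, the compression $H'$ of $H$ to $\cS^\perp$ is a Gaussian matrix of size $N$. Let $a_1\le\dots\le a_N$ be the eigenvalues of $N^{1/6}(2\sqrt N-H')$. Let $X$ be the $r\times N$ block of $H$ between the columns of $P_K$ and an eigenbasis of $H'$. Then $X$ has independent standard Gaussian entries, and $a$, $X$ and $(\cF_K,G)$ are independent. We define $M_j$ and $W_j$ with this $a$ and $X$, and put
\[
D^{[k]}=n^{-1/3}\Big(I+\sum_{k<l\le K}u_lu_l^*\Big),\qquad\|D^{[k]}\|\le2A/\sqrt r.
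\]
The next proposition expresses every minor through the same pair $(a,X)$.

\begin{proposition}\label{prop:approx}
Let $0\le k\le K$ and $J\le r$. With $J$-high probability,
\[
|\Lambda_i(n,k)-\Psi_i(M_J(D^{[k]}))|\le CJ^{-1/180}\qquad\text{for all } i\le J^{1/30}.
\]
\end{proposition}

\begin{proof}
Put $\widetilde M=N^{1/6}(2\sqrt N-H_k)$, acting on $(\cS\cap V_k^\perp)\oplus\F^N$. On $\cS\cap V_k^\perp$ we have $s_1=\dots=s_k=0$. By \eqref{eq:walk}, $(p_k,\xi_{k+1},\dots,\xi_K)$ is then a coordinate system with the same norm as $\eta$, and we call it $\eta$ in this proof. We have $p_K=U\eta$ with $U=[I,u_{k+1},\dots,u_K]$, and $D^{[k]}=n^{-1/3}UU^*$.

Split $y\in\F^N$ as $(y',y'')$ with $y'\in\F^r$, and split $X=[X_r,X'']$ accordingly. We will eliminate every coordinate except $y'$. By Lemma \ref{lem:rigid}(a) for $H_k$ and by \eqref{eq:sizes}, $|\kappa_1(\widetilde M)|\le C\sqrt r$ with $r$-high probability. So it is enough to consider integers $|z|\le C\sqrt r$. The estimates below hold for all of them at once with $r$-high probability.

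\medskip\noindent\emph{The coordinates $y''$.} Let $R=\diag((a_j-z)^{-1})_{j>r}$. By Lemma \ref{lem:rigid}(b) its entries lie in $(0,j^{-2/3}]$, so $\nn Rr\le Cr^{-1/6}$. Also
\[
\Big|\tr R-\sum_{j\le N}\frac1{a_j-\ii r^{2/3}}\Big|\le r^{1/3}+Cr^{2/3}\sum_{j>r}j^{-4/3}\le Cr^{1/3}.
\]
Lemma \ref{lem:rigid}(a) now gives $|\tr R-N^{1/3}|\le Cr^{1/3}$. Lemma \ref{lem:gauss}, applied to $X''^*$, gives
\begin{equation}\label{eq:far}
\|X''RX''^*-N^{1/3}\|\le Cr^{1/3},\qquad\|RX''^*\|\le Cr^{-1/6}.
\end{equation}
Put $\tilde y=y''-N^{1/6}RX''^*p_K$. After completing the square, the quadratic form of $\widetilde M-z$ at $(x,y)$ is
\begin{equation}\label{eq:square}
\tilde y^*R^{-1}\tilde y+N^{2/3}\eta^*Q\eta-2N^{1/6}\re(\eta^*U^*X_ry')+\sum_{j\le r}(a_j-z)|y_j|^2,
\end{equation}
where
\[
\eta^*Q\eta=2|x|^2-N^{-1/2}x^*Hx-zN^{-2/3}|x|^2-N^{-1/3}p_K^*X''RX''^*p_K.
\]
Lemma \ref{lem:form}, \eqref{eq:far} and $|p_K|^2\le m|\eta|^2$ imply
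\begin{equation}\label{eq:Q}
\|Q-I\|\le Cr^{-1/6},\qquad|x|^2+|y''|^2\le2|\tilde y|^2+Cr^{-5/6}N^{2/3}|\eta|^2.
\end{equation}

\medskip\noindent\emph{The Schur complement.} Let $P$ be the block of $\widetilde M-z$ on the coordinates $(x,y'')$, and let $F$ be the off-diagonal block. Setting $y'=0$ in \eqref{eq:square} and using \eqref{eq:Q} gives $P\ge cr^{2/3}$.

For given $y'$, the form \eqref{eq:square} is minimized at $\tilde y=0$ and $\eta=N^{-1/2}Q^{-1}U^*X_ry'$. In the original coordinates this minimizer is $-P^{-1}Fy'$. Since $\|X_r\|^2\le Cr$, we get from \eqref{eq:Q} that
\[
\|P^{-1}F\|^2\le Cr^{-5/6}N^{-1/3}mr\le Cr^{-1/3}.
\]
The minimum value shows that the Schur complement is $M_r(\widetilde D)-z$, where $\widetilde D=N^{-1/3}UQ^{-1}U^*$. This matrix is independent of $X_r$. By \eqref{eq:Q} we have $\|\widetilde D-D^{[k]}\|\le Cr^{-2/3}$, and hence
\[
\nn{\widetilde D-D^{[k]}}r\le Cr^{-1/6},\qquad\nn{D^{[k]}}r\le4A.
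\]

\medskip\noindent\emph{Comparison.} Condition on everything except $X_r$, and apply Proposition \ref{prop:compare} with $J=J_1=J_2=r$ for each $z$. Then choose the $z$ with $\kappa_1(\widetilde M)-z\in[1,2)$, and use Lemma \ref{lem:schur} and \eqref{eq:lip}. With $r$-high probability we obtain
\[
|\phi_i(\widetilde M)-\phi_i(M_r(D^{[k]}))|\le Cr^{-1/15},\qquad i\le r^{1/5}.
\]
By \eqref{eq:growth} and Corollary \ref{cor:trunc}, the same bound with $J$ in place of $r$ holds with $J$-high probability. Finally, $H_k$ is a Gaussian matrix of size $n-k$, so Lemma \ref{lem:position} applies. The factors $N^{1/6}$, $(n-k)^{1/6}$ and $n^{1/6}$ have ratios $1+O(n^{-1/3})$, and this is absorbed in the errors.
\end{proof}

\section{The convergence of the minor processes}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s\le t$, the $r\times r$ matrix $h_n(t)-h_n(s)$ is nonnegative, with norm at most $A/\sqrt r$ and trace $\sqrt r\,(t-s+O(1/r))$. Hence
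\begin{equation}\label{eq:holder}
t-s-C/r\le d_n(s,t)\le\sqrt{A(t-s+C/r)}.
\end{equation}
So the $d_n$ are tight and every limit $d$ obeys the stated bounds. The kernel $d(0,s)^2+d(0,t)^2-d(s,t)^2$ is continuous and nonnegative definite, so $d$ comes from a curve in $\mathfrak H$.

\medskip\noindent\emph{Finite dimensional distributions.} Fix $t_1,\dots,t_p$ and put $D_\alpha=D^{[k_n(t_\alpha)]}=D^{[0]}-h_n(t_\alpha)$. Their Gram matrix $\Gamma_n=(\tr D_\alpha D_{\alpha'})$ is bounded and $\cF_K$-measurable, and its associated distances are $d_n(t_\alpha,t_{\alpha'})$.

Fix $J$ and self-adjoint $J\times J$ matrices $\Theta_\alpha$. Given $\cF_K$, the variable $\sum_\alpha\tr(\Theta_\alpha W_J(D_\alpha))$ is a centered quadratic form in Gaussians, with variance
\[
\frac2\beta\sum_{\alpha,\alpha'}\tr(\Theta_\alpha\Theta_{\alpha'})\tr(D_\alpha D_{\alpha'}).
\]
This is the variance for the matrices $W_\alpha$ in the definition of $\mu_J(\Gamma_n)$. The quadratic form has operator norm $O(r^{-1/2})$, so each of its higher cumulants is $O(r^{-1/2})$. Moreover $(a_1,\dots,a_J)$ is independent of $(\cF_K,X)$ and converges to the first $J$ points of $\airy$. Thus the conditional law of $(\Psi_i(M_J(D_\alpha)))_{i,\alpha}$ is within $o(1)$ of $\mu_J(\Gamma_n)$, uniformly.

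Now let $J\to\infty$, using Proposition \ref{prop:approx} and \eqref{eq:mu}. For bounded Lipschitz $f$ and uniformly bounded $\cF_K$-measurable $Z_n$ we get
\[
E\Big[Z_nf\big((\Lambda_i(n,k_n(t_\alpha)))_{i,\alpha}\big)\Big]-E\Big[Z_n\int f\,d\mu(\Gamma_n)\Big]\longrightarrow0.
\]
By Proposition \ref{prop:field}, $\mu(\Gamma_n)$ is a continuous function of $d_n$. Taking $Z_n$ to be a bounded continuous function of $d_n$ identifies the conditional law of the limit.

\medskip\noindent\emph{Tightness.} Let $\delta=|t-s|\ge1/r$ be small, and take $J=\lceil\delta^{-1/10}\rceil\le r$. By Lemma \ref{lem:gauss} and \eqref{eq:holder}, $\|W_J(h_n(t)-h_n(s))\|\le CJ\sqrt\delta$ with $J$-high probability. Proposition \ref{prop:approx} and the Lipschitz property of $\Psi_i$ give
\[
P\Big(|\Lambda_i(n,k_n(t))-\Lambda_i(n,k_n(s))|>C\delta^{1/1800}\Big)\le C\delta^2.
\]
Dyadic chaining now gives a modulus of continuity, uniform in $n$, on the grid in $[0,T]$ of mesh $2^{-p}T\in[1/r,2/r)$. By interlacing, $\lambda_i(n,k)$ is monotone in $k$. Between neighboring grid points the centering $2n^{1/6}\sqrt{n-k}$ changes by $O(r^{-1/2})$. So the oscillation of $\Lambda_i$ between neighboring grid points exceeds the size of its increment by at most $O(r^{-1/2})$. This proves tightness with continuous limits.
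\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band} for $r\to\infty$]
Let $u_k$ cycle through the coordinate vectors. Then $w_k=v_{k+r}$, and by the proof of Lemma \ref{lem:inv} the matrix of $H$ in the resulting basis is \eqref{eq:band}. We have $\|h_n(T)\|\le T/\sqrt r+n^{-1/3}$, so \eqref{eq:balance} holds when $r=O(n^{2/3})$.

Among $j=qr+s$ consecutive steps, with $0\le s<r$, there are $s$ coordinates used $q+1$ times and $r-s$ used $q$ times. The squared distance across these steps is therefore
\[
n^{-2/3}\big((r-s)q^2+s(q+1)^2\big)=n^{-2/3}\,r\,\psi(j/r).
\]
Since $|\psi(x)-x^2|\le\frac14$, in case (ii) we get $d_n(s,t)\to|t-s|$. In case (iii), with $j\sim tn^{2/3}$, the limit is $c\psi(t/c)$. Theorem \ref{thm:main} gives both statements, after a linear change of time in (iii).

The first $r$ minors of $B_{n,r}$ have the same spectra as those of the full matrix. So in case (iv), on $[0,T]$, we may replace $r$ by $\lceil Tn^{2/3}\rceil$ and apply (iii) with $c=T$.
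\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band} for fixed $r$]
Cut $B_{n,r}$ into $r\times r$ blocks, with $G_l$ on the diagonal and $C_l$ above it. For $l=O(n^{1/3})$ we have $EC_l=(\sqrt n-lr/(2\sqrt n))I+O(n^{-1/2})$. By the invariance principle,
\[
Y_n(x)=-n^{-1/6}\sum_{l\le xn^{1/3}}(G_l+C_l+C_l^*-2EC_l)\Rightarrow\sqrt2\,\mathbf b(x).
\]
For $f\in C_c^\infty((x,\infty),\F^r)$ let $f_n$ be the vector with blocks $n^{-1/6}f(ln^{-1/3})$. Then $|f_n|^2\to\int|f|^2$, and summation by parts gives
\[
n^{1/6}f_n^*(2\sqrt n-B_{n,r})f_n=\int\Big(|f'(y)|^2+ry|f(y)|^2-2\re\big(f(y)^*Y_n(y)f'(y)\big)\Big)dy+o(1)
\]
in probability. In the limit this is the quadratic form of $\mathcal H_{\beta,r}$.

Put $L_i^n(x)=n^{1/6}(2\sqrt n-\lambda_i(n,\lfloor rxn^{1/3}\rfloor))$. Take a joint subsequential limit of $Y_n$ and of finitely many $L^n_i(x)$. The min--max principle, applied to a countable dense family of test spaces, shows that the limit $L_i(x)$ is at most $\Lambda_i^{(r)}(x)$ almost surely. By Theorem \ref{thm:BV} and a shift of $\mathbf b$, both variables have the law of $rx$ plus the $i$th $\airy$ point. They are therefore equal almost surely, and the finite dimensional distributions converge.

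The function $\Lambda_i^{(r)}$ is nondecreasing. It is right continuous because the test functions have compact support. It is also left continuous. Indeed, as $x'\uparrow x$, the first $i$ eigenfunctions on $[x',\infty)$ converge along a subsequence, in $L^2$ and weakly in the form norm, to orthonormal functions that vanish on $[0,x]$, and the form is lower semicontinuous. Since the $L_i^n$ are nondecreasing and the limit is continuous, the convergence is locally uniform. Now put $x=t/\sqrt r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We may assume $h(0)=0$ and $T=\|h(1)\|>0$. The functions $Th(t)/h(1)$ take values in $[0,T]$. In $L^2$ of the nonatomic probability measure $T^{-2}h(1)^2dx$ they have the same distances as the $h(t)$. So we may assume that $h(t)\in L^2[0,1]$, with $0\le h(t)\le h(1)\equiv T$.

Take $r=\lfloor n^{1/3}\rfloor$. Choose coordinate vectors $u_k$ so that, by time $t$, the $j$th one has been used
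\[
\Big\lfloor\sqrt r\,n^{1/3}\int_{(j-1)/r}^{j/r}h(t)\Big\rfloor
\]
times. This is possible because these numbers are nondecreasing in $t$. Let $k_n'(t)$ be their sum, and add at most $r$ steps in distinct coordinates to reach step $k_n(T)$. The scheme is balanced, and $k_n'(t)/(\sqrt r\,n^{1/3})\to\int h(t)$ uniformly. The distance between steps $k_n'(s)$ and $k_n'(t)$ tends to $\|h(t)-h(s)\|$, because rounding contributes $O(\sqrt r\,n^{-1/3})$. Theorem \ref{thm:main} gives the convergence.

For $\frac12<\alpha<1$, a multiple of $h(t)(x)=(t-x)_+^{\alpha-1/2}-(-x)_+^{\alpha-1/2}$ is nondecreasing in $t$ and has $\|h(t)-h(s)\|=|t-s|^\alpha$. For $\alpha=\frac12$ and $\alpha=1$ use $\mathbf 1_{[0,t]}$ and $t\mathbf 1_{[0,1]}$. The moment bound in Theorem \ref{thm:deriv} gives H\"older continuity of every order below $\alpha$. The same theorem shows that $t^{-\alpha}(\A_i(h(t))-\A_i(0))\Rightarrow\mathcal N(0,2/\beta)$ as $t\downarrow0$, which rules out every higher order.
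\end{proof}

\section{The derivatives in the intermediate regime}\label{sec:deriv}

We obtain the derivatives from the matrices $H_n(te)$, which are smooth in $t$. The point is that two divergent terms cancel in the second derivative.

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
Stationarity follows from Proposition \ref{prop:field}. Put $M(t)=n^{1/6}(2\sqrt n-H_n(te))$, with ordered eigenvalues $a_i(t)$. Differentiating \eqref{eq:corr} shows that at each fixed time
\[
\dot M=-W,\qquad\ddot M=2n^{1/3}-n^{-1/3}M-\sqrt2\,n^{-1/6}W',
\]
where $W,W'$ are Gaussian matrices independent of each other and of $M$. We write them in an eigenbasis of $M$.

The $a_i$ are locally Lipschitz. At each fixed time the derivatives $\dot a_i=-W_{ii}$ are i.i.d.\ $\mathcal N(0,2/\beta)$ and independent of $a$. Hence $\|a_i(t)-a_i(s)\|_{L^q}\le C_q|t-s|$. This gives the moment bound for $\A$, since the joint law at two points depends only on their distance. It also shows that $a_i(t)\Rightarrow\A_i(te)$ locally uniformly, and that the limits are locally H\"older of order $\frac34$.

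\medskip\noindent\emph{The curves do not meet.} By the determinantal and Pfaffian formulas \cite{Forrester}, the two point function of $\airy$ is $O(|x-y|)$ on compact sets. So the probability that two points of a given bounded interval are within $\delta$ of each other is $O(\delta^2)$. If two curves meet inside this interval during $[0,T]$, then for every small $\delta$ such a pair is present at some time of a grid of mesh $\delta^{3/2}$. That event has probability $O(\delta^{1/2})$, so the curves almost surely never meet.

\medskip\noindent\emph{A bound on the second derivative.} Let $f\in C_c^\infty(\rr)$ and $F(t)=\tr f(M(t))$. Write $f'[x,y]$ for the divided difference of $f'$. Then
\[
\dot F=-\sum_if'(a_i)W_{ii},\qquad\ddot F=\sum_{i,j}f'[a_i,a_j]\,|W_{ij}|^2+\sum_if'(a_i)\ddot M_{ii}.
\]
Write $(x-\ii)^{-1}=u(x)+\ii v(x)$. Since $f$ has compact support,
\[
\big|f'[x,y]+f'(x)u(y)+f'(y)u(x)\big|+f'[x,y]^2\le C_f\,v(x)v(y).
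\]
Put $Z=\sum_ju(a_j)-n^{1/3}$ and $S=1+\sum_jv(a_j)$. Both have bounded moments by Lemma \ref{lem:rigid}(a). The last two displays give
\[
E[\ddot F\mid a]=-2Z\sum_if'(a_i)+O(S^2),\qquad\operatorname{Var}(\ddot F\mid a)=O(S^2).
\]
Therefore $F$, $\dot F$ and $\ddot F$ are bounded in $L^2$, uniformly in $n$ and $t$. It follows that $F$ is tight in $C^1[0,T]$.

\medskip\noindent\emph{Passing to the limit.} For each pair of strictly nested rational intervals, fix an $f$ that equals $x$ on the smaller one and is supported in the larger one. By the Skorokhod representation theorem we may assume that, along a subsequence, almost surely all the $a_i$ converge uniformly and all the corresponding $F$ converge in $C^1$.

Given $i$ and any $t_0$, the point $\A_i(t_0e)$ is separated from its neighbors. So for one of our functions $f$, we have $F=a_i$ on a fixed neighborhood of $t_0$ for all large $n$. Hence $a_i$ converges in $C^1$ near every $t_0$. The limit is thus continuously differentiable, and the joint law of the positions and derivatives at a fixed time passes to the limit.
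\end{proof}

\end{document}
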